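# Price Competition Makes Social Learning Efficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two firms price substitute products for a stream of consumers, who learn which product is better from private signals and from earlier purchases. With equal fixed prices and Gaussian signals, the expected number of wrong purchases is infinite. We show that it is finite when the firms set the prices, in every Nash equilibrium and for every discount factor. More generally, for unbounded signals with regular tails we determine the exact order of the welfare loss at every horizon, in terms of the hazard rate of the likelihood ratio. When this hazard rate is bounded, the market is within a constant factor of the best that a planner can do. The same formula holds for bounded signals if the firms are sufficiently impatient. It gives a loss of order $T^{1/(k+1)}$ over $T$ periods when the signal density vanishes to order $k$ at its endpoints.

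## 1 Introduction

A consumer who follows the crowd hides her information from those who come after her. In the herding model [3, 4] this externality can stop learning when signals are bounded. When signals are unbounded the truth eventually emerges [13], but the cost can be very large. Rosenberg and Vieille [12] showed that the expected number of wrong choices is finite only if strong signals are very frequent. For Gaussian signals it is infinite.

These results hold prices fixed. Arieli, Koren and Smorodinsky [2] let two competing firms set them, and characterized when the market learns in the limit. They left open how fast it learns [2, Section 5.4]. That question determines the welfare consequences of pricing. With unbounded signals, for instance, learning occurs whether or not prices adjust, so a limit theorem cannot tell the two regimes apart.

We answer the question. Let $\lambda$ be the hazard rate of the likelihood ratio in favor of the inferior product. Under a standard tail condition, the expected number of mistakes among the first $T$ consumers is of order

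$$1+\int^{z(T)}\big(\lambda(x)+\lambda(x)^2\big)\frac{dx}{x},$$

where $z(T)$ is a $1/T$ tail quantile of the likelihood ratio. For unbounded signals this holds for every discount factor and every equilibrium, including mixed, history-dependent and collusive ones. The integral converges for Gaussian signals and for all power tails. Moreover, no system of prices, subsidies and disclosure can achieve a smaller order than the same expression with $\lambda^2$ deleted. So whenever $\lambda$ is bounded, profit-maximizing firms do as well as a benevolent planner, up to a constant factor.

### 1.1 Market Power and Exploration

The reason is the leading firm's markup. Suppose that the leader is inferior with a small probability $p$. At equal prices, a consumer leaves it only if her likelihood ratio exceeds about $1/p$. A leader that sets its own price faces a trade-off. Retaining all consumers with likelihood ratio below $x$ requires a discount of order $px$, and the remaining consumers are lost. The leader therefore stops where the density of the likelihood ratio is of order $p$.

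For Gaussian signals this cutoff is $\exp\big(\Theta(\sqrt{\log(1/p)})\big)$. It is far below $1/p$, so wrong herds are broken quickly. It also tends to infinity, so the consumers who leave are well informed and few of them are needed.

The difficulty is to prove this for farsighted firms. Their equilibria need not be Markovian, and rewards and punishments can support prices that are far from one-period best replies. We show that such behavior changes the flow of information by at most a constant factor once one firm leads clearly.

### 1.2 Related Literature

Our model is that of [2]. Earlier work on pricing to privately informed buyers includes Moscarini and Ottaviani [11] on static duopoly and Bose, Orosel, Ottaviani and Vesterlund [5] on dynamic monopoly. We borrow two ideas from [2]. The first is that a vanishing density makes it unprofitable to serve every consumer. The second is that convexity in the public belief turns a one-period guarantee into a dynamic one.

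The speed of learning at fixed prices is studied in [9, 12], and our efficiency criterion comes from [12]. Smith, Sørensen and Tian [14] show that a planner wants agents to lean against the herd. Arieli, Babichenko, Müller, Pourbabaee and Tamuz [1] obtain efficient learning from mildly misspecified beliefs.

The closest efficiency result is due to Brandl, Huang and Jain [6]. Consider power tails for which learning is inefficient. They show that a planner can restore efficiency with transfers, and that the transfers offered cannot stay bounded away from the full value of a correct choice. Both [1] and [6] assume power tails, which excludes Gaussian signals. Our result needs no planner, covers Gaussian and thinner tails, and gives exact rates when efficiency fails. The leader's price, which tends to one, plays the role of the transfer in [6].

Our tail condition is the von Mises condition of extreme value theory. Gabaix et al. [7] use that theory to study static markups.

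Section 2 contains the model and the main theorem, and Section 3 proves it. Section 4 discusses existence and collusion, Section 5 computes examples, and Section 6 concludes. The supporting proofs are in the appendices.

## 2 Social Learning and Strategic Pricing

The state $\omega\in\{0,1\}$ equals $1$ with probability $p_1\in(0,1)$. Product $\omega$ is worth $1$ to every consumer and the other product is worth $0$. Firm $i\in\{0,1\}$ produces product $i$ at no cost.

Each period $t\ge1$ begins with a public random draw, which the firms may ignore. The firms then simultaneously post prices $\tau_0,\tau_1\in[0,1]$. Consumer $t$ receives a private signal and chooses $a_t\in\{0,1,e\}$, where $e$ means buying nothing. Her payoff is the value of her purchase minus its price.

Given $\omega$, signals are independent with law $F_\omega$. The laws $F_0$ and $F_1$ are mutually absolutely continuous, and the likelihood ratio $L=dF_1/dF_0$ has an atomless distribution. The firms have no private information.

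The public history $h_t$ consists of all past prices and actions and all public draws so far. The *public belief* $p_t=\mathbf P(\omega=1\mid h_t)$ is a martingale under every strategy profile. Consumers are Bayesian and choose optimally after all prices, including deviations. Ties have probability zero, so their behavior is determined. Firm $i$ maximizes

$$\mathbf E\Big[(1-\delta)\sum_{t\ge1}\delta^{t-1}\tau_i^t\,\mathbf 1\{a_t=i\}\Big],\qquad \delta\in[0,1).$$

**Definition 1.** An *equilibrium* is a pair of behavior strategies for the firms such that, at almost every history on the path of play, each firm's continuation strategy is a best reply.

For $\delta>0$ this is Nash equilibrium. For $\delta=0$ it is the myopic equilibrium of [2]. Equilibria exist (Section 4.1).

**Definition 2.** The *loss* at horizon $T$ is $M_T=\sum_{t\le T}\mathbf P(a_t\ne\omega)$. Learning is *efficient* if $\sup_TM_T<\infty$.

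Prices are transfers, so $M_T$ is exactly the expected surplus lost relative to knowing the state.

### 2.1 Characterization of the Speed of Learning

The evidence against each firm is described by the tails

$$Q_0(x)=F_0(L>x),\quad R_0(x)=F_1(L>x),\qquad Q_1(x)=F_1(1/L>x),\quad R_1(x)=F_0(1/L>x).$$

Let $\bar x_i=\sup\{x:Q_i(x)>0\}\in(1,\infty]$. Signals are *unbounded* if $\bar x_0=\bar x_1=\infty$. We maintain the following assumption throughout.

**Assumption 1.** For each $i$ there is $x_i^\circ\in(1,\bar x_i)$ such that, on $[x_i^\circ,\bar x_i)$, the function $Q_i$ is twice continuously differentiable and $q_i=-Q_i'>0$. The hazard rate $\lambda_i=q_i/Q_i$ satisfies

$$(1/\lambda_i)'(x)\to\gamma_i\in(-1,1)\qquad\text{as }x\uparrow\bar x_i .$$

The assumption restricts only the tails and does not require symmetry. For bounded signals it implies that $q_i$ vanishes at $\bar x_i$, which is the vanishing likelihood condition of [2].

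Define $z_i(T)$ by $R_i(z_i(T))=1/T$, and set $z_i(T)=x_i^\circ$ if $1/T>R_i(x_i^\circ)$. Let

$$\Lambda_i(T)=1+\int_{x_i^\circ}^{z_i(T)}\big(\lambda_i+\lambda_i^2\big)\frac{dx}{x},\qquad \Lambda_i^*(T)=1+\int_{x_i^\circ}^{z_i(T)}\lambda_i\,\frac{dx}{x}.$$

**Theorem 1.** *There is $\bar\delta>0$, depending only on the signal distributions, with the following property. Suppose that either signals are unbounded and $\delta\in[0,1)$, or $\delta\le\bar\delta$. Then there are $c,C>0$ such that, in every equilibrium and for every $T$,*

$$c\big(\Lambda_0(T)+\Lambda_1(T)\big)\le M_T\le C\big(\Lambda_0(T)+\Lambda_1(T)\big).$$

We compare the market with the following benchmark. A *policy* chooses cutoffs $0\le x\le x'\le\infty$ in each period, as a possibly random function of past actions. The consumer takes action $0$, $e$ or $1$ according as $L<x$, $x<L<x'$ or $L>x'$. Every equilibrium is a policy. So is every scheme of prices, taxes, subsidies and disclosure run by a planner who observes only actions.

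**Theorem 2.** *There is $c>0$ such that every policy satisfies $M_T\ge c\big(\Lambda^*_0(T)+\Lambda^*_1(T)\big)$ for every $T$.*

The proof is in Appendix D. The two theorems have the following consequences.

**Corollary 1.** *Let signals be unbounded and let $\delta\in[0,1)$.*

1. *If $\int^\infty(\lambda_i+\lambda_i^2)\,dx/x<\infty$ for $i=0,1$, then learning is efficient in every equilibrium. Otherwise it is efficient in none. The condition holds for Gaussian signals of any precision.*
2. *If the hazard rates are bounded near infinity, then the loss of every equilibrium is at most a constant times the loss of every policy. The constant does not depend on $T$.*
3. *If the hazard rates are eventually monotone, then learning is efficient in every equilibrium if and only if it is efficient under some policy.*

*Proof.* Part 1 follows from Theorem 1 and the calculation in Section 5. In part 2 we have $\Lambda_i\le C\Lambda_i^*$. For part 3, suppose that some policy is efficient. Then $\int^\infty\lambda_i\,dx/x<\infty$ by Theorem 2. An eventually monotone $\lambda_i$ with this property is bounded, so part 2 applies. The converse holds because equilibria exist and are policies. ∎

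## 3 Proof of the Main Result

The letters $c$ and $C$ denote positive constants that may change from line to line. They never depend on the equilibrium, the history or the horizon. We write $f\asymp g$ for $cg\le f\le Cg$. The elasticity of a function $f(p)$ is $d\log f/d\log p$. Statements about histories hold almost surely on the path of play.

### 3.1 Analysis of a Market with a Leader

By symmetry we consider a small public belief $p$, so that Firm 0 leads. We drop the index $0$ from $Q,R,q,\lambda,\gamma,\bar x,x^\circ$ and $z$.

The consumer's posterior is $\pi=pL/(1-p+pL)$. Let $D_p(\theta)$ be the probability that $\pi>\theta$ when the public belief is $p$. Write $u=1-\tau_0$ for the leader's discount. The consumer buys

$$\text{product 0 iff }\ \pi<\theta:=\min\Big\{u,\frac{u+\tau_1}{2}\Big\},\qquad \text{product 1 iff }\ \pi>\max\Big\{\tau_1,\frac{u+\tau_1}{2}\Big\}.\tag{1}$$

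In particular $u/2\le\theta\le u$. Whatever its rival does, Firm 0 can therefore earn $1-\Phi(p)$ in the current period, where

$$\Phi(p)=\min_{u\in[0,1]}\big[u+(1-u)D_p(u/2)\big].$$

Let $V_i$ be Firm $i$'s normalized continuation value, and call $W=V_0-1+\Phi(p)$ the leader's *rent*.

For small $p$, define the reference cutoff $x_p$ and its two tail probabilities by

$$q(x_p)=p,\qquad y(p)=Q(x_p),\qquad r(p)=R(x_p).$$

By Lemma 1 in Appendix A, these are well defined and $r(p)\asymp x_p\,y(p)$. The elasticities of $y$ and $r$ have finite positive limits as $p\to0$.

The next theorem says that every equilibrium generates information at the rate of the cutoff $x_p$. It holds for bounded and unbounded signals and for every discount factor.

**Theorem 3.** *Fix $\delta_0<1$. There are $\bar p\in(0,\frac12)$, $\beta>1$, $n\in\mathbb N$ and $c,C>0$ such that the following hold for every $\delta\le\delta_0$, every equilibrium, and almost every history $h_t$ with $p=p_t\le\bar p$.*

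1. *$V_1\le Cy(p)^2$, $\ 0\le W\le Cy(p)$, and $\ \mathbf P(a_t\ne0\mid h_t)\le Cy(p)$.*
2. *$p_{t+1}\ge cp$, and $\ \mathbf E[(p-p_{t+1})_+\mid h_t]\le Cp\,r(p)$.*
3. *$\mathbf E[(p_{t+n}-\beta p)_+\mid h_t]\ge c\,p\,r(p)$.*

The proof is in Appendix B. Intermediate beliefs are covered by the following result, proved in Appendix C.

**Proposition 1.** *Fix $\eta\in(0,\frac12)$. There is $\delta(\eta)>0$ with the following property. If signals are unbounded and $\delta<1$, or if $\delta\le\delta(\eta)$, then $\sum_t\mathbf P(\eta\le p_t\le1-\eta)\le C$ in every equilibrium.*

### 3.2 Proof of Theorem 1

Apply Theorem 3 to both firms, with $\delta_0=\max\{\delta,\frac12\}$, and let $\bar p$ be the smaller of the two thresholds. Apply Proposition 1 with $\eta=\bar p$. We take $\bar\delta=\min\{\frac12,\delta(\eta)\}$, where $\eta$ is the value obtained for $\delta_0=\frac12$.

The first consumer errs with probability at least $c$, so $c\le M_T\le T$ and it suffices to consider large $T$. Let $p^*(T)=q(z(T))$, so that $r(p^*(T))=1/T$.

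**Upper bound.** Fix $s\le\bar p$ and suppose that $p_t\in(s/\beta,s]$. Then $\beta p_t>s$. The martingale property and part 3 of Theorem 3 give

$$\mathbf E\big[\min\{p_t,s\}-\min\{p_{t+n},s\}\mid h_t\big]=\mathbf E[(p_{t+n}-s)_+\mid h_t]\ge c\,s\,r(s).$$

At all other histories the left side is nonnegative, by concavity. The sum over $t$ of its expectations telescopes and is at most $ns$. Hence

$$\sum_t\mathbf P(s/\beta<p_t\le s)\le C/r(s).\tag{2}$$

By part 1, the probability of a mistake at a belief $p\le\bar p$ is at most $p+Cy(p)$. We use (2) for those $s=\bar p\beta^{-j}$ that exceed $p^*=p^*(T)$. All lower beliefs together contribute at most

$$CT\big(p^*+y(p^*)\big)=C\,\frac{p^*+y(p^*)}{r(p^*)}.$$

The function $(p+y)/r$ has bounded elasticity. So the expected number of mistakes up to time $T$ at beliefs below $\bar p$ is at most a constant times

$$1+\int_{p^*(T)}^{\bar p}\frac{p+y(p)}{r(p)}\,\frac{dp}{p}\ \asymp\ \Lambda_0(T).\tag{3}$$

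To obtain the equivalence, substitute $p=q(x)$. Then $|dp|/p\asymp\lambda\,dx$ and $(q+Q)/R\asymp(1+\lambda)/x$, by Lemma 1.

Beliefs above $1-\bar p$ contribute at most $C\Lambda_1(T)$ by symmetry. The remaining beliefs contribute at most $C$ by Proposition 1. This proves the upper bound.

Substituting $t=1/r(p)$ in (3) shows that $\Lambda_0(T)\asymp1+\int^T\big(p^*(t)+y(p^*(t))\big)dt=o(T)$. Thus $M_T=o(T)$, uniformly over equilibria.

**Lower bound.** By Theorem 2 and symmetry, it remains to prove $M_T\ge c\int_{x^\circ}^{z(T)}\lambda^2\,dx/x$.

Let $\varepsilon_t=\mathbf E\min\{p_t,1-p_t\}$. This sequence is nonincreasing. Since $a_t$ is part of $h_{t+1}$, we have $\varepsilon_{t+1}\le\mathbf P(a_t\ne\omega)$. Therefore

$$T\varepsilon_{T+1}\le\sum_{t=2}^{T+1}\varepsilon_t\le M_T.\tag{4}$$

In particular $\varepsilon_t\to0$ uniformly over equilibria. Note that

$$1-p\le\mathbf 1\{p\le\bar p/4\}+\frac4{\bar p}\min\{p,1-p\}.$$

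So there is a fixed large $T_0$ with $\mathbf P(p_{T_0}\le\bar p/4)\ge(1-p_1)/2$.

Let $\hat p$ be the posterior given the first $T_0$ signals. Then $p_{T_0}=\mathbf E[\hat p\mid h_{T_0}]$. Jensen's inequality for $(2s-\cdot)_+$ gives $\mathbf P(p_{T_0}\le s)\le2\,\mathbf P(\hat p\le2s)$. Hence, for a fixed small $s>0$, the event $\{s\le p_{T_0}\le\bar p/4\}$ has probability at least $(1-p_1)/4$. We condition on a history in this event.

Let $\sigma$ be the first later time at which the belief exceeds $\bar p$. The maximal inequality gives $\mathbf P(\sigma<\infty)\le\frac14$. Put $G(p)=1/r(\min\{p,\bar p\})$. Before time $\sigma$, part 2 of Theorem 3 and the bounded elasticity of $r$ imply

$$\mathbf E[G(p_{t+1})-G(p_t)\mid h_t]\le C\,G(p_t)\,\mathbf E[(1-p_{t+1}/p_t)_+\mid h_t]\le C.$$

Thus $\mathbf E\,G(p_{t\wedge\sigma})\le Ct$ for $t\ge T_0$. With probability at least $\frac12$ we then have both $\sigma>t$ and $G(p_t)\le4Ct$. In that case $c\,p^*(t)\le p_t\le\bar p$.

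It follows that $\varepsilon_t\ge c\,p^*(t)$ for all $t\ge T_0$. Substituting $t=1/R(x)$ and using (4),

$$M_T\ge c\int_{T_0}^Tp^*(t)\,dt=c\int_{z(T_0)}^{z(T)}\frac{x\,q(x)^2}{R(x)^2}\,dx\ \asymp\ \int_{z(T_0)}^{z(T)}\lambda(x)^2\,\frac{dx}{x}.$$

Together with $M_T\ge c$, this completes the proof. ∎

## 4 Discussion

We address three questions: whether equilibria exist, why bounded signals require a restriction on $\delta$, and what remains open.

### 4.1 Existence

The one-period game has continuous payoffs, jointly in prices and the belief. It therefore has a mixed equilibrium [8], which can be selected measurably in the belief. This settles the case $\delta=0$.

For $\delta>0$ we use the theorem of Harris, Reny and Robson [10]. It concerns multistage games with finitely many players, observed past moves and compact metric action sets. Nature's moves must depend weakly continuously on the history, and payoffs must be continuous in the infinite play. Such a game has a subgame perfect equilibrium once a public random draw is added to each stage.

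Beliefs are undefined after actions of probability zero, so we apply the theorem to an auxiliary game. Let $w_t$ be the probability of the action sequence $a_1,\dots,a_t$ given the posted prices, with $w_0=1$. By induction, $w_t$ and its two state-conditional versions are continuous in prices. Indeed, where $w_{t-1}>0$ the belief is interior and continuous, and elsewhere continuity follows from $w_t\le w_{t-1}$.

Put $K_t=(w_t+3^{-t})/2$. Let Nature choose $a_t$ with probability $K_t/K_{t-1}$, and multiply period-$t$ revenue by $w_t/K_t\le2$. This game satisfies the hypotheses of [10]. Every strategy pair has the same expected payoffs in it as in our game. Its equilibrium is therefore a Nash equilibrium of our game.

### 4.2 Patient Firms and Bounded Signals

For bounded signals and any $\delta<1$, the proof of Theorem 1 still gives

$$M_T\le C\big(\Lambda_0(T)+\Lambda_1(T)\big)+\sum_{t\le T}\mathbf P(\eta\le p_t\le1-\eta)$$

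for some $\eta>0$. The last term can be linear, because evenly matched firms can take turns.

**Proposition 2.** *Let $p_1=\frac12$ and $\delta=\frac34$. Suppose that $(1+w)^{-1}\le L\le1+w$. If $w$ is small enough, there is an equilibrium in which $p_t=\frac12$ for all $t$ and $M_T=T/2$.*

*Proof.* The firms alternate. The firm whose turn it is posts $1/(2+w)$, and its rival posts $1$. Every consumer buys the cheaper product, so nothing is learned. Each firm's continuation value is at least $\frac{\delta}{1+\delta}\cdot\frac1{2+w}$, which tends to $\frac3{14}$ as $w\to0$.

After a deviation, the other firm posts $0$ forever. The deviator earns at most $(1+w)/(2+w)$ in the period of its deviation. Thereafter it can sell only at prices below $|2\pi-1|$, and this is at most $jw/2$ after $j$ signals have affected the posterior. Its value is thus at most $\frac18+O(w)$, which is less than its value on the path. ∎

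Such signals can satisfy Assumption 1. So the restriction on $\delta$ in Theorem 1 cannot be dropped. The example also shows that the learning theorem for farsighted firms in the 2019 version of [2] (its Theorem 3) does not hold for all Nash equilibria when signals are bounded. Our proofs do not use that theorem.

### 4.3 Scope

Our bounds hold up to constants, and the constants may deteriorate as $\delta\to1$. We do not treat tails that violate Assumption 1, or markets with more than two states or firms.

## 5 Examples

We consider four symmetric families.

**Gaussian signals.** Under $F_0$, $\log L$ is normal with mean $-\sigma^2/2$ and variance $\sigma^2$. Let $H$ be the normal Mills ratio and let $v=\sigma^{-1}\log x+\sigma/2$. Then $1/\lambda=\sigma xH(v)$, whose derivative $\sigma H(v)+H'(v)$ tends to $0$. So $\gamma=0$ and $\lambda(x)\sim(\log x)/(\sigma^2x)$.

**Power tails.** Suppose that the private belief under a uniform prior is $\mathrm{Beta}(\nu,\nu)$. Then $q(x)\propto x^{\nu-1}(1+x)^{-2\nu-1}$. So $\gamma=1/(1+\nu)$ and $\lambda(x)\sim(1+\nu)/x$.

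**Weibull tails.** If $Q(x)=\exp(-x^\kappa)$ for large $x$, then $\gamma=0$, $\lambda(x)=\kappa x^{\kappa-1}$ and $z(T)\sim(\log T)^{1/\kappa}$.

**Bounded signals.** Suppose that near $\bar x<\infty$ the density is $(\bar x-x)^k$ times a smooth positive function, where $k>0$. Then $\gamma=-1/(k+1)$, $\lambda(x)\sim(k+1)/(\bar x-x)$ and $\bar x-z(T)\asymp T^{-1/(k+1)}$.

The table shows the order of $M_T$. The fixed-price column follows from [12, 13], and the other two follow from Theorems 1 and 2.

| Signals | Equal fixed prices | Every equilibrium | Lower bound for every policy |
|---|---|---|---|
| Gaussian | diverges | $1$ | $1$ |
| Beta$(\nu,\nu)$ | diverges iff $\nu\ge1$ | $1$ | $1$ |
| Weibull, $\kappa<1$ | diverges | $1$ | $1$ |
| Weibull, $\kappa=1$ | diverges | $\log\log T$ | $\log\log T$ |
| Weibull, $\kappa>1$ | diverges | $(\log T)^{2-2/\kappa}$ | $(\log T)^{1-1/\kappa}$ |
| Bounded, order $k$ (with $\delta\le\bar\delta$) | $T$ | $T^{1/(k+1)}$ | $\log T$ |

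Whenever $M_T$ is bounded, the time of the first correct purchase also has finite expectation.

## 6 Summary

A firm that leads the market raises its price until it loses its most skeptical consumers. Their choices supply the information that herding would otherwise suppress. We have determined how much is lost along the way, in every equilibrium, from the tails of the signal distribution alone. For unbounded signals with regular tails and bounded hazard rates, no planner can reduce this loss by more than a constant factor. For Gaussian signals, letting the firms set prices turns an infinite expected loss into a finite one.

## Appendix A. Proofs for the Stage Game

Write $m=1/\lambda$ and $\gamma_+=\max\{\gamma,0\}$, and let $\mathbf E_0$ denote expectation in state $0$. Fix $\rho\in(|\gamma|,1)$ and put $\alpha=1/\rho-1>0$. Enlarge $x^\circ$ so that $|m'|\le\rho$ on $[x^\circ,\bar x)$. This changes $\Lambda_0$ and $\Lambda_0^*$ only by bounded factors.

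### A.1 Tails

**Lemma 1.** *As $x\uparrow\bar x$, the density $q$ decreases to $0$, $\ m(x)/x\to\gamma_+$, and $R(x)\sim xQ(x)/(1-\gamma_+)$. If $\kappa>0$ and $\kappa\gamma_+<1$, then $\mathbf E_0L^\kappa<\infty$. As $p\to0$, the elasticities of $x_p$, $y(p)$ and $r(p)$ tend to*

$$-\frac{\gamma_+}{1+\gamma},\qquad\frac1{1+\gamma},\qquad\frac{1-\gamma_+}{1+\gamma}.$$

*In particular $px_p^2\to0$, $\ y(p)=p\,m(x_p)\le Cpx_p$, and $r(p)\asymp x_py(p)$.*

*Proof.* Since $Q(x)\to0$, we have $\int^{\bar x}dx/m=\infty$. If $\bar x=\infty$, then $m(x)/x\to\gamma$, so $\gamma\ge0$. If $\bar x<\infty$, the Lipschitz function $m$ must tend to $0$, so $\gamma\le0$. In both cases $m/x\to\gamma_+$.

From $q=Q/m$ we get $q'/q=-(1+m')/m$, so $q$ decreases to $0$. The moment claim follows from $-xQ'/Q=x/m\to1/\gamma_+$. Since $R'=-xq$ and $(xQ)'=-xq\,(1-m/x)$, l'Hôpital's rule gives the asymptotics of $R$.

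The three elasticities are the values at $x_p$ of

$$-\frac{m}{x(1+m')},\qquad\frac1{1+m'},\qquad\frac{xQ}{R\,(1+m')}.$$

Finally, $px_p^2\to0$ because $2\gamma_+<1+\gamma$. ∎

### A.2 Demand

Let $\vartheta(x)=px/(1-p+px)$ be the posterior when $L=x$. Put $\theta_p=\vartheta(x_p)$, so that $\theta_p\sim px_p$. Abbreviate $y=y(p)$ and define

$$\Psi(p)=\min_{\theta\in[0,1]}\big[\theta+D_p(\theta)\big].$$

**Lemma 2.** *For all small $p$:*

*(a) $\mathbf E(\pi-\theta_p-Ky)_+\le C(1+K)^{-\alpha}y^2$ for every $K\ge0$.*

*(b) $D_p(\theta_p-s)\ge c\,y\,(s/y)^{1+\alpha}$ for $0\le s\le\theta_p$.*

*(c) $\Phi(p)\le2\theta_p+Cy\le Cpx_p$, and $\Phi(p)\le2\Psi(p)-cy$.*

*Proof.* The signal has density $1-p+pL$ with respect to $F_0$. Hence $D_p(\vartheta(x))=(1-p)Q(x)+pR(x)$. The derivative $\vartheta'(x)=p(1-p)/(1-p+px)^2$ is at most $2p$ everywhere, and at most $p$ for $x\ge1$.

Let $m_p=m(x_p)=y/p$. Integrating $Q'/Q=-1/m$, with $m(x)\le m_p+\rho|x-x_p|$, gives

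$$Q(x_p+vm_p)\le y(1+\rho v)^{-1/\rho},\qquad Q(x_p-vm_p)\ge y(1+\rho v)^{1/\rho}.\tag{5}$$

The first inequality holds for all $v\ge0$. The second holds for $0\le vm_p\le x_p-x^\circ$.

(a) Let $x=x_p+Km_p$, so that $\vartheta(x)\le\theta_p+Ky$. Then

$$\mathbf E(\pi-\vartheta(x))_+=\frac{p(1-p)}{1-p+px}\,\mathbf E_0(L-x)_+\le p\int_x^\infty Q\le y^2\int_K^\infty(1+\rho v)^{-1/\rho}\,dv.$$

The last integral is at most $C(1+K)^{-\alpha}$.

(b) The bound on $\vartheta'$ gives $D_p(\theta_p-s)\ge\frac12Q(x_p-s/2p)$. Also $x_p-x^\circ\ge cx_p\ge cs/p$. Apply the second inequality of (5) with $vm_p=\min\{s/2p,\ x_p-x^\circ\}$, for which $v\ge cs/y$.

(c) We have $D_p(\theta_p)=(1-p)y+p\,r(p)\le Cy$. Taking $u=2\theta_p$ gives the first claim, and $\Psi(p)\to0$ follows in the same way.

Let $\theta^*\le\frac12$ attain $\Psi(p)$. Taking $u=2\theta^*$ gives $\Phi(p)\le2\Psi(p)-D_p(\theta^*)$. For $x>x_{p/32}$ with $\vartheta(x)\le\frac12$, and with $q=0$ beyond $\bar x$,

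$$-D_p'(\vartheta(x))=\frac{(1-p+px)^3\,q(x)}{p(1-p)}\le\frac12 .$$

So $\theta+D_p(\theta)$ is strictly increasing on that range, and $\theta^*\le\vartheta(x_{p/32})$. Thus $D_p(\theta^*)\ge\frac12y(p/32)\ge cy$. ∎

### A.3 The Leader's Guarantee

**Lemma 3.** *The function $\Phi$ is concave and nondecreasing on $(0,1)$. In equilibrium, for almost every history and almost every realized discount $u$, Firm 0's continuation value conditional on $u$ is at least $1-\Phi(p)$. In particular $W\ge0$.*

*Proof.* Parametrize the discount by the cutoff $x$, so that $u=2\vartheta(x)$. Then

$$1-\Phi(p)=\sup_{x\ge0}\ (1-2\vartheta(x))\,\big[(1-p)F_0(L\le x)+pF_1(L\le x)\big].$$

Fix $x$. Put $N=1-p+px$, $\ A=F_0(L\le x)$, and $J=xA-F_1(L\le x)\ge0$. The expression being maximized equals

$$\Big(1-\frac{2px}N\Big)(NA-pJ)=NA-pJ-2pxA+2xJ\,\frac{p^2}{N}.$$

This is convex in $p$, because $N$ is positive and affine in $p$. So $\Phi$ is concave. No firm can earn more than the expected value of its product, so $p\le\Phi(p)\le1$. A concave function with these bounds is nondecreasing.

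Suppose that Firm 0 uses the discount attaining $\Phi(p_s)$ in every period $s\ge t$. Beliefs remain a martingale. By Jensen's inequality, its expected revenue in each period is at least $1-\Phi(p_t)$. If the claim failed on a set of positive probability, Firm 0 would gain by switching to this strategy whenever its randomization fell in that set. ∎

Since $\Phi$ is nonnegative, concave and nondecreasing,

$$\Phi(p)-\Phi(p')\le\Phi(p)\,(1-p'/p)_+\qquad\text{for all }p,p'.\tag{6}$$

## Appendix B. Proof of Theorem 3

We may assume $\delta_0>0$. Fix an equilibrium and a history $h_t$ with belief $p$. All expectations are conditional on $h_t$, and primes denote next-period values. Every $o(\cdot)$ refers to $p\to0$ and is uniform over $\delta\le\delta_0$, equilibria and histories.

Let $B=\{a_t\ne0\}=\{\pi>\theta\}$ be the event that the leader loses the consumer. Define

$$\ell(u)=\mathbf P(B\mid u),\qquad\ell=\mathbf P(B),\qquad\Delta=(\theta_p-u/2)_+ .$$

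Thus $\Delta$ measures how far the leader's price exceeds its reference level.

Choose $k>1/(1+\gamma)$ with $2k\gamma_+<1$. This is possible because $\gamma<1$, and it forces $2k>1$. Extend $y$ to $(0,1)$ by making it constant above a small belief, chosen so that its elasticity lies in $[0,k]$ everywhere.

### B.1 Beliefs Move Slowly

**Lemma 4.** *For small $p$:*

*(a) Almost surely $u\le C\Phi(p)$, $\ D_p(u)\le\ell(u)\le C\Phi(p)$, and $p'\ge cp$.*

*(b) $\mathbf E[(1-p'/p)_+\mid u]\le Cx_p(\ell(u)+y)$.*

*(c) For each fixed $j$, $\ y(p_{t+j})/y\to1$ in mean square, and $p_{t+j}/p\to1$ in probability.*

*Proof.* (a) Firm 0's value given $u$ is at most $(1-\delta)(1-u)(1-\ell(u))+\delta$. By Lemma 3,

$$(1-\delta)\big[u+(1-u)\ell(u)\big]\le\Phi(p).$$

The bracket is at least $\max\{u,\ell(u)\}$. Also $\ell(u)\ge D_p(u)$, since $\theta\le u$.

Now $D_p(p)\ge\frac12F_0(L>1)>0$, while $D_p(u)\to0$. So $u\ge p$ and $\theta\ge p/2$. On $B$ we have $p'\ge\theta\ge p/2$. Off $B$ the odds are multiplied by $\mathbf E_0[L\mid L<x]$ for some $x\ge\frac13$. This factor is at least $\operatorname{ess\,inf}L$ if that is positive, and at least $\mathbf E_0[L\mid L<\frac13]>0$ otherwise.

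(b) Condition on both prices. Then $\mathbf Ep'=p$, and $p'\le p$ off $B$. Therefore

$$\mathbf E(1-p'/p)_+=\mathbf E(p'/p-1)_+\le\mathbf E[(p'/p)\mathbf 1_B]=F_1(B)\le r(p)+x_pF_0(B).$$

Use $F_0(B)\le2\mathbf P(B)$ and $r(p)\le Cx_py$, and average over $\tau_1$.

(c) By (a), (b) and Lemma 2(c), $\mathbf E|p'/p-1|\le Cpx_p^2\to0$. So $y(p')/y\to1$ in probability. Off $B$ this ratio is at most $1$. On $B$ its square is at most $1+(p'/p)^{2k}$, and Jensen's inequality gives

$$\mathbf E[(p'/p)^{2k}\mathbf 1_B]\le\mathbf E[(\pi/p)^{2k}\mathbf 1_B]\le C\,\mathbf E_0[L^{2k}\mathbf 1_B].$$

The right side tends to $0$, because $L^{2k}$ is integrable and $\ell\to0$. Hence

$$\mathbf E(y(p')-y(p))^2\le\epsilon(p)\,y(p)^2$$

for a bounded function $\epsilon$ on $(0,1)$ with $\epsilon(p)\to0$ as $p\to0$.

We now use induction on $j$. Suppose that $y(p_{t+j})/y\to1$ in mean square. Since $\mathbf Ep_{t+j}=p$, the bounded variable $\epsilon(p_{t+j})$ tends to $0$ in probability. So $\mathbf E(y(p_{t+j+1})-y(p_{t+j}))^2=o(y^2)$, which completes the induction. The claim about $p_{t+j}/p$ follows because $y$ is monotone and its elasticity is bounded below by a positive constant near $0$. ∎

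### B.2 Incentive Constraints

**The leader.** Let $W(u)$ be the rent conditional on $u$. Then $W(u)\ge0$ by Lemma 3, and $W=\mathbf EW(u)$. By definition,

$$W(u)=(1-\delta)\big[\Phi(p)-u-(1-u)\ell(u)\big]+\delta\,\mathbf E\big[W'+\Phi(p)-\Phi(p')\mid u\big].$$

By (6) and Lemma 4(b),

$$\mathbf E[\Phi(p)-\Phi(p')\mid u]\le Cpx_p^2\,(\ell(u)+y)=o(1)(\ell(u)+y).$$

Also $u=o(1)$. So for small $p$,

$$W(u)+\tfrac12(1-\delta)\ell(u)\le(1-\delta)(\Phi(p)-u)+\delta\,\mathbf E[W'\mid u]+o(y).\tag{7}$$

Lemma 2(c) gives $\Phi(p)-u\le2\Delta+Cy$. Hence (7) implies

$$\ell(u)\le C\big(\Delta+y+\mathbf E[W'\mid u]\big),\qquad W\le(1-\delta)(2\mathbf E\Delta+Cy)+\delta\,\mathbf EW'.\tag{8}$$

**The rival's deviations.** At price $b$, Firm 1 sells whenever $\pi>u/2+b$, by (1). Its future revenue is nonnegative. Therefore

$$V_1\ge(1-\delta)\,b\,\mathbf E\,D_p(u/2+b)\qquad\text{for every }b\in[0,1].\tag{9}$$

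For $0<s\le\theta_p$, take $b=s/2$ and apply Lemma 2(b) on the event $\{\Delta\ge s\}$. This gives $s^2\,\mathbf P(\Delta\ge s)\le CV_1(y/s)^\alpha$. The same bound is trivial for $s>\theta_p$. Summing over $s=2^jKy$, $j\ge0$, we obtain

$$\mathbf E[\Delta^2\mathbf 1\{\Delta\ge Ky\}]\le CK^{-\alpha}V_1\qquad\text{for every }K\ge1.\tag{10}$$

**The rival's revenue.** When Firm 1 sells, (1) gives $\tau_1<2\pi-u\le2(\pi-\theta_p)_++2\Delta$. So

$$V_1\le2\,\mathbf E[(\pi-\theta_p)_+\mathbf 1_B]+2\,\mathbf E[\Delta\,\ell(u)]+\delta_0\,\mathbf EV_1'.\tag{11}$$

### B.3 Proof of Parts 1 and 2

Let $Z=V_1+W^2$, so that $0\le Z\le2$. Put $\eta=(1-\delta_0)/4$.

Insert Lemma 2(a) and the first inequality of (8) into (11). Bound the cross term by $C\Delta\,\mathbf E[W'\mid u]\le C'\Delta^2+\eta\,\mathbf E[W'^2\mid u]$. This yields

$$V_1\le C(y^2+\mathbf E\Delta^2)+\eta\,\mathbf EW'^2+\delta_0\,\mathbf EV_1'.$$

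Squaring the second inequality of (8) and using convexity,

$$W^2\le C(y^2+\mathbf E\Delta^2)+\delta_0\,\mathbf EW'^2 .$$

Add these two bounds. By (10), $\mathbf E\Delta^2\le K^2y^2+CK^{-\alpha}Z$. For a large fixed $K$ we get $(1-\eta)Z\le Cy^2+(\delta_0+\eta)\mathbf EZ'$. That is,

$$Z\le C_1y^2+\delta_1\,\mathbf EZ',\qquad\delta_1=\frac{\delta_0+\eta}{1-\eta}<1.\tag{12}$$

Fix $\delta_2\in(\delta_1,1)$. By Lemma 4(c) there is $p^\circ>0$ such that, for $p\le p^\circ$, both (12) and $\delta_1\mathbf E\,y(p')^2\le\delta_2y^2$ hold. Choose $A\ge C_1/(1-\delta_2)$ with $A\,y(p^\circ)^2\ge2$, and set $Y=(Z-Ay^2)_+$.

Then $Y=0$ when $p>p^\circ$, and $Y\le\delta_1\mathbf EY'$ when $p\le p^\circ$. Since $Y$ is bounded, iteration gives $Y=0$. Thus, at all beliefs,

$$V_1\le Cy^2,\qquad W\le Cy.\tag{13}$$

For small $p$, combining (13) with (10), (8) and Lemma 4(c) gives

$$\mathbf E\Delta^2\le Cy^2,\qquad\mathbf E\,\ell(u)^2\le Cy^2.\tag{14}$$

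In particular $\ell\le Cy$, which proves part 1. Part 2 follows from Lemma 4(a), Lemma 4(b) and $x_py\asymp r(p)$. ∎

### B.4 Proof of Part 3

Fix $\beta>1$ with $\beta^2<\bar x$. We first show that the leader must lose consumers at rate $y$. We then show that these losses are informative.

**Step 1: two recursions.** Split each of the first two terms of (11) at the level $Ky$. Lemma 2(a) bounds the tail of the first term. The Cauchy–Schwarz inequality, with (10), (13) and (14), bounds the tail of the second. For every $K\ge1$ we obtain

$$V_1\le CKy\,\ell+CK^{-\alpha/2}y^2+\delta_0\,\mathbf EV_1'.\tag{15}$$

Next, $D_p(\theta)\ge\Psi(p)-\theta$ for all $\theta\ge0$. So (9) gives $V_1\ge(1-\delta)\,b\,(\Psi(p)-\mathbf Eu/2-b)$. Optimizing over $b$,

$$2\Psi(p)-\mathbf Eu\le4\sqrt{V_1/(1-\delta)}.$$

Combine this with $\Phi\le2\Psi-cy$ and the expectation of (7). For small $p$,

$$W\le4\sqrt{V_1}-cy+\delta_0\,\mathbf EW'.\tag{16}$$

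**Step 2: the leader loses consumers.** Let $E_j=\{p/\beta\le p_{t+j}\le\beta p\}$. Denote the values at time $t+j$ by a subscript, and put

$$v_j=\frac{\mathbf EV_{1,t+j}}{y^2},\qquad w_j=\frac{\mathbf EW_{t+j}}{y},\qquad l_j=\frac{\mathbf E[\ell_{t+j}\mathbf 1_{E_j}]}{y}.$$

By (13) and Lemma 4(c), for each fixed $j$ we have $0\le v_j,w_j\le C+o(1)$, with $C$ independent of $j$. For the same reasons, $\mathbf P(E_j)\to1$ and the complement of $E_j$ contributes $o(1)$ to $v_j$ and $w_j$. On $E_j$ we have $y(p_{t+j})\asymp y$. Taking expectations of (15) and (16) on $E_j$ gives

$$v_j\le CKl_j+CK^{-\alpha/2}+\delta_0v_{j+1}+o(1),\qquad w_j\le4\sqrt{v_j}-c_1+\delta_0w_{j+1}+o(1).$$

Here $C$ and $c_1>0$ do not depend on $j$ or $K$.

Suppose that $l_j\le\varepsilon$ for all $j<2N$. Iterating the first inequality $N$ times gives

$$v_j\le C\big(K\varepsilon+K^{-\alpha/2}+\delta_0^N\big)+o(1)\qquad\text{for }j<N.$$

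Choose $K$ and $N$ large, and then $\varepsilon>0$ small. For small $p$ we then have $4\sqrt{v_j}\le c_1/4$ for all $j<N$, and also $\delta_0^Nw_N\le c_1/4$. Iterating the second inequality gives $w_0\le-c_1/2+c_1/4<0$, a contradiction.

Hence there are fixed $N$ and $\varepsilon$ such that, for all small $p$,

$$l_j>\varepsilon\quad\text{for some }j<2N.\tag{17}$$

**Step 3: the losses are informative.** We claim that there is $c>0$ such that, for every $\varepsilon'>0$ and all sufficiently small $p$,

$$\mathbf E(p'-\beta^2p)_+\ge c\,px_p\,(\ell-\varepsilon'y).\tag{18}$$

Recall that $p'\ge\theta\ge u/2$ on $B$, and that $\theta_p/p\to\bar x>\beta^2$.

Suppose first that $\gamma\le0$. Then $y=o(\theta_p)$ by Lemma 1. By (14), Cauchy–Schwarz and Chebyshev's inequality,

$$\mathbf E[\ell(u)\mathbf 1\{\Delta\ge Ky\}]\le Cy/K,$$

which is at most $\varepsilon'y$ for large $K$. On $B\cap\{\Delta<Ky\}$ we have $p'-\beta^2p\ge\theta_p-Ky-\beta^2p\ge c\theta_p$ for small $p$, with $c$ independent of $K$. This gives (18).

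Suppose now that $\gamma>0$. Then $\bar x=\infty$ and $\Phi(p)\le Cy$. So $D_p(u)\le Cy$ almost surely, by Lemma 4(a). For $\kappa\in(0,1)$, concavity of $\vartheta$ gives $D_p(\kappa\theta_p)\ge\frac12Q(\kappa x_p)$. Since $x/m\to1/\gamma$, we have $Q(\kappa x_p)/y\to\kappa^{-1/\gamma}$. Hence $u\ge\kappa\theta_p$ almost surely, for a small fixed $\kappa$. On $B$ we get $p'-\beta^2p\ge\kappa\theta_p/4$ for small $p$, and (18) follows.

**Step 4: conclusion.** Take $j$ from (17) and apply (18) at time $t+j$ on the event $E_j$. On this event $\beta^2p_{t+j}\ge\beta p$. Moreover $p_{t+j}\,x_{p_{t+j}}\asymp px_p$ and $y(p_{t+j})\asymp y$. Therefore

$$\mathbf E(p_{t+j+1}-\beta p)_+\ge c\,px_p\,y\,(\varepsilon-C\varepsilon').$$

With $\varepsilon'=\varepsilon/2C$, the right side is at least $c\,p\,r(p)$. Since $(p_s-\beta p)_+$ is a submartingale, the same bound holds at time $t+2N$. This proves part 3 with $n=2N$. ∎

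## Appendix C. Proof of Proposition 1

It suffices to find $n$ and $c$ such that

$$\mathbf E[(p_{t+n}-p_t)^2\mid h_t]\ge c\qquad\text{whenever }p_t\in[\eta,1-\eta].\tag{19}$$

Indeed, martingale increments are orthogonal, so $\sum_t\mathbf E(p_{t+n}-p_t)^2\le n$.

Let $I(p,\tau)$ be the variance of the next belief, given the belief $p$ and the prices $\tau$. Let $\Pi_i(p,\tau)$ be Firm $i$'s expected revenue in that period. These functions are continuous on $(0,1)\times[0,1]^2$, because $L$ is atomless. Actions correspond to intervals of $\pi$. Hence $I=0$ only if a single action has probability one.

### Unbounded signals

If $\Pi_0>0$, then $\tau_0>0$ and so $\theta<1$. Firm 0 then sells with probability strictly between $0$ and $1$, and $I>0$.

Let $g=1-\Phi(1-\eta)$, which is positive because $\pi<\frac14$ has positive probability. By compactness, $\Pi_0\le g/4+CI$ for all prices and all $p\in[\eta/2,1-\eta/2]$.

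Choose $n$ with $\delta^n\le g/4$, and let $\kappa$ be the left side of (19). The expected values of $I$ over the next $n$ periods sum to $\kappa$. In each of these periods, the belief lies outside $[\eta/2,1-\eta/2]$ with probability at most $4\kappa/\eta^2$. By Lemma 3,

$$g\le V_0\le\frac g4+C\kappa+\frac{4\kappa}{\eta^2}+\frac g4 .$$

So $\kappa\ge c$.

### Small discount factors

At almost every history on the path, the firms' mixed prices form a $\frac{\delta}{1-\delta}$-equilibrium of the one-period game. Suppose that no $\delta(\eta)>0$ and $c>0$ satisfy (19) with $n=1$. Passing to weak limits, we obtain a mixed equilibrium of the one-period game, at some $p\in[\eta,1-\eta]$, in which $I=0$ almost surely.

Suppose that Firm 0 has positive profit in this equilibrium. Then it has a best reply $\tau_0>0$ whose demand is $0$ or $1$ against almost every realized $\tau_1$, and is $1$ with positive probability. Demand $1$ requires $\theta\ge\bar\pi:=\operatorname{ess\,sup}\pi$. Since $\theta\le1-\tau_0$, it follows that $\bar x<\infty$ and $\tau_0<1$.

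Now raise $\tau_0$ by $\varepsilon$. This lowers $\theta$ by at most $\varepsilon$. Where demand was $1$, it falls by at most $D_p(\bar\pi-\varepsilon)$, and this is $o(\varepsilon)$ because $q$ vanishes at $\bar x$. The deviation is therefore profitable for small $\varepsilon$, a contradiction.

By symmetry, both firms have zero profit. But at least one of the events $\{\pi<\frac12\}$ and $\{\pi>\frac12\}$ has positive probability. The corresponding firm earns a positive profit at a small positive price, which is again a contradiction. ∎

## Appendix D. Proof of Theorem 2

By symmetry it suffices to prove $M_T\ge c\Lambda_0^*(T)$. As before, $M_T\ge c$, and we may take $T$ large.

Let $p_t$ be the posterior given past actions and the policy's random draws, and let $\xi_t=p_t/(1-p_t)$. Inequality (4) holds for every policy. A change of measure gives $\mathbf E_0\min\{\xi_t,1\}=\varepsilon_t/(1-p_1)$.

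Put $\xi^\circ=Q(x^\circ)$ and define

$$U(\xi)=\int_{\min\{\xi,\xi^\circ\}}^{\xi^\circ}\frac{ds}{s\,Q^{-1}(s)}.$$

The substitution $s=Q(x)$ shows that $U(Q(z(T)))=\Lambda_0^*(T)-1$.

Consider a period with odds $\xi$ and lower cutoff $x$, and let $\xi'$ be the next odds. We claim that

$$\mathbf E_0\log_+(\xi/\xi')\le CR(x).\tag{20}$$

If $x\ge x^\circ$, only action $0$ lowers the odds. It multiplies them by at least $1-R(x)$, and $R(x)\le R(x^\circ)<1$. So (20) holds in this case.

If $x<x^\circ$, then $R(x)\ge R(x^\circ)>0$. Since $\xi'/\xi=\mathbf E_0[L\mid a_t]$, Jensen's inequality bounds the left side of (20) by $\mathbf E_0\log_+(1/L)$. This equals the $F_1$-expectation of $L^{-1}\log_+(1/L)$, which is finite by Lemma 1 applied to the other tail. So (20) holds in this case too.

Let $\chi=Q^{-1}(\min\{\xi,\xi^\circ\})$. Since $Q^{-1}$ is decreasing, $U(\xi')-U(\xi)\le\chi^{-1}\log_+(\xi/\xi')$. Moreover,

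$$R(x)\le R(\chi)+\chi Q(x)\le C\chi\big(\min\{\xi,1\}+Q(x)\big).$$

Together with (20), this gives

$$\mathbf E_0[U(\xi')-U(\xi)]\le C\big(\min\{\xi,1\}+Q(x)\big).$$

Here $Q(x)$ is the probability of a mistake in state $0$. Summing over periods and using (4) and $M_T\ge c$, we obtain

$$\mathbf E_0U(\xi_{T+1})\le CM_T.\tag{21}$$

By the elasticities in Lemma 1, $Q(z(T))\ge T^{-C_2}$ for some constant $C_2\ge1$ and all large $T$. Thus $\Lambda_0^*(T)\le1+U(T^{-C_2})\le C\log T$. If $M_T\ge\sqrt T$, the theorem follows at once.

Otherwise, (4) and Markov's inequality show that in state $0$ we have $\xi_{T+1}\le T^{-1/4}$ with probability at least $\frac12$, for large $T$. Then (21) gives $U(T^{-1/4})\le CM_T$. The function $v\mapsto U(\xi^\circ\exp(-v))$ is concave on $[0,\infty)$ and vanishes at $0$. Hence $U(T^{-C_2})\le C\,U(T^{-1/4})$ for large $T$, and therefore $\Lambda_0^*(T)\le CM_T$. ∎
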